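\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newenvironment{subproof}{\begin{proof}[Subproof]}{\end{proof}}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\cart}{\mathbin{\square}}
\newcommand{\WR}{\operatorname{WReach}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\dist}{\operatorname{dist}}

\title{An Exact Characterization of Transductions of\\ Classes Admitting Product Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hlin\v{e}n\'y and Jedelsk\'y proved that every first-order transduction of a class admitting product structure consists, up to perturbations, of induced subgraphs of strong products of a path and a graph of bounded clique-width. We prove that the second factor can also be made stable. This turns their necessary condition into the exact characterization that they conjectured. More generally, transductions commute with products by bounded-degree graphs, up to perturbations and powers, whenever the second factor has bounded expansion.

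We then determine what happens without stability of the factor. We give a sparse class of bounded $\ca P^\circ$-clique-width which is not transducible from any class admitting product structure, answering a question of the same authors. Bounded $\ca P^\circ$-clique-width is not preserved by transductions, even up to perturbations. Its closure is described by a layered version of rank-width, and the stable classes in this closure are exactly the transductions of classes of bounded layered tree-width.
\end{abstract}

\section{Introduction}

First-order transductions compare graph classes by what can be encoded in them. A transduction copies its input a bounded number of times, colors the vertices, redefines the edges by a first-order formula, and takes an induced subgraph. Given a natural class, one would like a structural description of all classes transducible from it. The model result is due to Ne\v{s}et\v{r}il et al.~\cite{NOPRS}: the transductions of classes of bounded tree-width are exactly the classes of bounded clique-width which are \emph{stable}, that is, exclude some half-graph. All definitions are given in Section~\ref{sec:prelim}.

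Planar graphs, and many related classes, \emph{admit product structure}: their members are subgraphs of strong products of a path and a graph of bounded tree-width~\cite{DJMMUW}. Write $\ca P$ for the class of paths, and $\ca P\boxtimes\ca N$ for the class of all \emph{induced} subgraphs of products $P\boxtimes N$ with $P\in\ca P$ and $N\in\ca N$. Our starting point is the following theorem.

\begin{theorem}[Hlin\v{e}n\'y and Jedelsk\'y~\cite{HJ25}]\label{thm:HJ}
Every class transducible from a class admitting product structure is a perturbation of $\ca P\boxtimes\ca N$ for some class $\ca N$ of bounded clique-width.
\end{theorem}

In the terminology of~\cite{HJ24}, such classes $\ca P\boxtimes\ca N$ have bounded \emph{$\ca P^\circ$-clique-width}. The paper~\cite{HJ25} also treats bounded-degree graphs in place of paths, and proves a converse under the additional assumption that $\ca N$ is stable. Its authors conjectured that stability of $\ca N$ can be added to Theorem~\ref{thm:HJ}, which would close the gap between the two directions.

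Other necessary conditions for transducibility from planar graphs come from slice decompositions~\cite{GPP} and reduced bandwidth~\cite{BCDGK}. For $K_{t,t}$-free classes, transducibility from a class of bounded expansion is characterized by congested shallow minors~\cite{GGJPT}. To our knowledge, the conjecture has remained open.

\subsection{Our results}

We first prove the conjectured characterization.
\begin{itemize}
\item (Theorem~\ref{thm:char}) A class is transducible from a class admitting product structure if and only if it is a perturbation of $\ca P\boxtimes\ca N$ for some \emph{stable} class $\ca N$ of bounded clique-width.
\end{itemize}
In particular, the latter property is preserved by transductions, which is Conjecture~6.2 of~\cite{HJ25}. Their Conjecture~6.1 proposed to reach the characterization by analyzing the particular expressions built in their proof. We use a different construction and make no claim about those expressions.

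Tree-width plays no role in our argument. Let $\ca Q_r$ denote the class of $r$-th powers of graphs from $\ca Q$, and let $M^\bullet$ be $M$ with a universal vertex added.
\begin{itemize}
\item (Theorem~\ref{thm:commute}) Let $\ca Q$ have bounded degree and let $\ca M$ have bounded expansion. The transductions of subgraphs of the products $Q\boxtimes M^\bullet$ are exactly the perturbations of classes $\ca Q_r\boxtimes\ca N$ with $\ca N$ transducible from $\ca M$.
\end{itemize}
Up to symmetry, these assumptions on the factors are those under which the products have bounded expansion~\cite{DHJLW}. The theorem is a logical counterpart of the results of Hickingbotham and Wood~\cite{HW} on shallow minors of products.

Two further statements are natural to hope for. One is that it suffices to require stability of the class itself, as in~\cite{NOPRS}. The other is that Theorem~\ref{thm:HJ} holds for all classes of bounded $\ca P^\circ$-clique-width. A single example refutes both.
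\begin{itemize}
\item (Corollary~\ref{cor:example}) There is a class of girth at least $6$, of bounded expansion and of bounded $\ca P^\circ$-clique-width, with a transduction which is not a perturbation of any class of bounded $\ca P^\circ$-clique-width. Hence it is not transducible from any class admitting product structure.
\end{itemize}
This also answers Question~6.3 of~\cite{HJ25} in the negative. We then find the exact range of Theorem~\ref{thm:HJ} among products, and the correct conclusion for all classes of bounded $\ca P^\circ$-clique-width.
\begin{itemize}
\item (Theorem~\ref{thm:range}) For an arbitrary class $\ca M$, the conclusion of Theorem~\ref{thm:HJ} holds for all transductions of $\ca P\boxtimes\ca M^\bullet$ if and only if $\ca M$ is stable and of bounded clique-width.
\item (Theorem~\ref{thm:dense}) The transductions of classes of bounded $\ca P^\circ$-clique-width are exactly the perturbations of classes of bounded \emph{layered rank-width} (Definition~\ref{def:lrw}).
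\item (Theorem~\ref{thm:ltw}) The stable classes among these are exactly the transductions of classes of bounded layered tree-width.
\end{itemize}

\subsection{Proof outline}

Let $G\subseteq Q\boxtimes M$ and let $\xi(x,y)$ be a formula. As in~\cite{Dreier,HJ25,GGJPT}, we attach to each vertex a bounded set obtained from weak reachability, so that the common part of two such sets meets all short paths between the two vertices. The truth of $\xi$ then depends only on two bounded labels and on how the two sets overlap.

In a product, the overlap splits into a $Q$-part and an $M$-part. The $Q$-part can be stored in the labels, because $Q$ has bounded degree. The $M$-part is definable in a coloring of $M$ and is \emph{the same in all rows}. So we can define the new factor directly as a transduction of $M$, without building any clique-width expression.

For the lower bound we join the leaves of a tree into cliques according to their ancestors at depth $i$, using one row for each $i$. A factor of bounded clique-width must treat some two rows alike, which is impossible.

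\subsection{Paper structure}

Section~\ref{sec:prelim} collects definitions and known results. Section~\ref{sec:forward} proves the main lemma and the forward direction. Section~\ref{sec:back} proves the converse and derives the characterizations. Section~\ref{sec:lower} contains the lower bounds, Section~\ref{sec:dense} treats dense products, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs, decompositions, and weak colorings}

Graphs are finite, simple and nonempty, and $[k]=\{1,\dots,k\}$. By $B_r(Q,q)$ we denote the set of vertices at distance at most $r$ from $q$ in $Q$. The power $Q_r$ joins distinct vertices at distance at most $r$. We apply operations to classes memberwise, as in $\ca Q_r$ and $\ca M^\bullet$.

The products $Q\boxtimes M$ and $Q\cart M$ have vertices $[q,m]\in V(Q)\times V(M)$. Two distinct vertices are adjacent in $Q\boxtimes M$ if they are equal or adjacent in each coordinate. They are adjacent in $Q\cart M$ if they are equal in one coordinate and adjacent in the other. A \emph{row} is a set $\{q\}\times V(M)$ and a \emph{column} is a set $V(Q)\times\{m\}$. The class $\ca Q\boxtimes\ca M$ consists of all graphs isomorphic to induced subgraphs of $Q\boxtimes M$ with $Q\in\ca Q$ and $M\in\ca M$. A class \emph{admits $\ca Q$-product structure} if its members are subgraphs of products $Q\boxtimes M$ with $Q\in\ca Q$ and $M$ of bounded tree-width. For $\ca Q=\ca P$ we omit the prefix.

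A \emph{half-graph} of order $n$ in $G$ consists of distinct vertices $u_1,\dots,u_n,v_1,\dots,v_n$ such that $u_iv_j\in E(G)$ exactly when $i\le j$. A class is \emph{stable} if the orders of half-graphs in its members are bounded.

A \emph{perturbation of $G$ along} a labeling $\pi\colon V(G)\to\Lambda$ is obtained by choosing a symmetric relation $F$ on $\Lambda$ and complementing the adjacency of all pairs $uv$ with $(\pi(u),\pi(v))\in F$. It is a \emph{$k$-perturbation} if $|\Lambda|\le k$. A class $\ca D$ is a \emph{perturbation} of $\ca C$ if, for some $k$, every graph of $\ca D$ is a $k$-perturbation of a graph of $\ca C$.

For disjoint $A,B\subseteq V(G)$, let $\rho_G(A,B)$ be the rank over $\mathrm{GF}(2)$ of the adjacency matrix between $A$ and $B$. The \emph{cut-rank} of $A$ is $\rho_G(A,V(G)\setminus A)$. If $\rho_G(A,B)\le k$, then the vertices of $A$ have at most $2^k$ distinct neighborhoods in $B$. A $k$-perturbation changes these ranks by at most $k$. A \emph{decomposition tree} of $G$ is a rooted binary tree with leaf set $V(G)$, and $V_t$ denotes the set of leaves below its node $t$. Its \emph{width} is the largest cut-rank of a set $V_t$. The \emph{rank-width} of $G$ is the least width of such a tree. A class has bounded rank-width if and only if it has bounded clique-width~\cite{OS}.

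A \emph{layering} of $G$ is a map $p\colon V(G)\to\mathbb Z$ with $|p(u)-p(v)|\le1$ for all edges $uv$. The \emph{layered tree-width} of $G$ is the least $k$ for which $G$ has a layering and a tree decomposition with at most $k$ vertices of each layer in each bag.

Given a linear order of $V(M)$, the set $\WR_d[m]$ consists of all $w$ such that some path of length at most $d$ from $m$ to $w$ has $w$ as its least vertex. A class has \emph{bounded expansion} if and only if, for every $d$, its members have orders in which these sets have bounded size~\cite{Zhu}. This property is preserved by $M\mapsto M^\bullet$ and $M\mapsto M\cart K_c$. It holds for classes of bounded tree-width and of bounded layered tree-width~\cite{DMW}.

\subsection{$\ca H$-clique-width}

A \emph{$Q$-representation} of $G$ is a pair $(p,N)$ of a map $p\colon V(G)\to V(Q)$ and a graph $N$ on $V(G)$ such that
\[ uv\in E(G)\iff uv\in E(N)\ \text{ and }\ \dist_Q(p(u),p(v))\le1 .\]
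A class has \emph{bounded $\ca Q^\circ$-clique-width} if its members have $Q$-representations with $Q\in\ca Q$ and with $N$ from a class of bounded clique-width. If that class can also be chosen stable, we speak of \emph{bounded expression-stable $\ca Q^\circ$-clique-width}.

This restates the definitions of~\cite{HJ24,HJ25}, where $Q^\circ$ is $Q$ with all loops added. In a $(Q^\circ,\ell)$-expression, $p$ records the parameter vertices and $N$ is the value of the deparameterized expression.

\begin{lemma}[\cite{HJ24,HJ25}]\label{lem:rep}
A class has bounded (expression-stable) $\ca Q^\circ$-clique-width if and only if it is contained in $\ca Q\boxtimes\ca N$ for some (stable) class $\ca N$ of bounded clique-width.
\end{lemma}
\begin{proof}
A representation $(p,N)$ gives the induced embedding $v\mapsto[p(v),v]$ into $Q\boxtimes N$. Conversely, let $G$ be an induced subgraph of $Q\boxtimes N_0$. Let $p$ be the first coordinate, and let $N$ join distinct vertices whose second coordinates are equal or adjacent. Then $N$ arises from an induced subgraph of $N_0$ by replacing vertices with cliques, which keeps clique-width bounded. Each of these cliques meets each side of a half-graph at most once, so every half-graph of $N$ also occurs in $N_0\boxtimes K_2$. The latter graphs form a stable class if the graphs $N_0$ do, by Theorem~\ref{thm:known}(b) below.
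\end{proof}

\subsection{Logic}

Formulas are first-order formulas over vertex-colored graphs, unless stated otherwise. For a symmetric formula $\xi(x,y)$, the graph $\xi(G)$ on $V(G)$ joins distinct $u,v$ with $G\models\xi(u,v)$.

A \emph{transduction} $\tau$ consists of an integer $c\geq 1$, a finite set of colors and a symmetric formula $\xi$. The set $\tau(G)$ consists of all induced subgraphs of the graphs $\xi(G^+)$, where $G^+$ is a coloring of $G\cart K_c$. If $c=1$, then $\tau$ is \emph{non-copying}. A class $\ca D$ is \emph{transducible} from $\ca C$, or is \emph{a transduction of} $\ca C$, if $\ca D\subseteq\tau(\ca C)$ for some $\tau$. Since colors can mark the $c$ copies of $G$, this is the usual notion. Transducibility is transitive. Transductions can perform $k$-perturbations, add a universal vertex, and take either product with a fixed graph.

\begin{theorem}\label{thm:known}\leavevmode
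\begin{enumerate}[label=(\alph*),nosep]
\item Transductions preserve bounded clique-width~\cite{CE} and bounded twin-width~\cite{BKTW}.
\item A class is transducible from a class of bounded tree-width if and only if it is stable and of bounded clique-width~\cite{NOPRS}.
\item Every transduction of a class of bounded expansion is stable~\cite{AA}.
\end{enumerate}
\end{theorem}

The type $\tp_g(G,\bar v)$ is the set of formulas of quantifier rank at most $g$ satisfied by the tuple $\bar v$ in $G$. For fixed $g$, colors and tuple length, there are finitely many types. A possibly empty tuple $\bar z$ \emph{$d$-separates} $u$ and $v$ if every $u$--$v$ path of length at most $d$ contains a vertex of $\bar z$.

\begin{theorem}[Dreier~\cite{Dreier}; see also~\cite{PST}]\label{thm:FV}
For every formula $\xi(x,y)$ there is $d\geq1$, and for every $n$ there is then $g$, such that the following holds. If a tuple $\bar z$ of length at most $n$ $d$-separates $u$ and $v$ in a colored graph $G$, then the truth of $\xi(u,v)$ in $G$ is a function of $\tp_g(G,\bar zu)$ and $\tp_g(G,\bar zv)$ alone.
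\end{theorem}

\section{Transductions of products}\label{sec:forward}

The main lemma needs no locality assumption on the formula. It also respects the product: each vertex keeps its row, and each column splits into boundedly many columns.

\begin{lemma}\label{lem:main}
Let $\xi(x,y)$ be a symmetric formula, $\Delta$ an integer, and $\ca M$ a class of bounded expansion. There are an integer $r$ depending only on $\xi$, a finite set $\Lambda$, and a transduction $\sigma$ with the following property.

Let $Q$ have maximum degree at most $\Delta$, let $M\in\ca M$, and let $G$ be a colored subgraph of $Q\boxtimes M$. Then there are a graph $N\in\sigma(M)$ on $V(M)\times\Lambda$, a labeling $\lambda\colon V(G)\to\Lambda$, and a perturbation $H$ of $\xi(G)$ along $\lambda$, such that
\[ v=[q,m]\ \longmapsto\ [\,q,(m,\lambda(v))\,] \]
is an isomorphism of $H$ onto an induced subgraph of $Q_r\boxtimes N$.
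\end{lemma}

\begin{proof}
Take $d$ from Theorem~\ref{thm:FV} and put $r=2d$.

\emph{Overlaps in $M$.} Order $M$ so that all sets $\WR_{2d}[m]$ have size at most $s$, where $s$ depends only on $\ca M$ and $d$. Color greedily in increasing order by $\gamma\colon V(M)\to[s]$, so that each $m$ differs in color from all other vertices of $\WR_{2d}[m]$. Then:
\begin{equation}\label{eq:star}
\parbox{0.85\textwidth}{If a walk of length at most $2d$ has its least vertex at one of its ends, and its two ends have the same $\gamma$-color, then the ends coincide.}
\end{equation}
Put $W(m)=\WR_d[m]$. Concatenating two witnessing paths at $m$ and applying \eqref{eq:star} shows that $\gamma$ is injective on $W(m)$. Let $w_i(m)$ be the element of $W(m)$ of color $i$, if there is one, and put
\[ I(m,m')=\gamma\big(W(m)\cap W(m')\big). \]
Thus $i\in I(m,m')$ if and only if $w_i(m)$ and $w_i(m')$ exist and are equal. Definability statements like the next one are standard in sparsity theory, cf.~\cite{GKN,Dreier}.

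\begin{claim}\label{clm:def}
In a suitable coloring of $M$, the relation $I(m,m')=I$ is definable for each $I\subseteq[s]$. The set of colors and the formulas depend only on $d$ and $s$.
\end{claim}
\begin{subproof}
If $w_i(m)$ exists, let $\ell_i(m)\le d$ be the least length of a path from $m$ to $w_i(m)$ on which $w_i(m)$ is the least vertex. Record all the numbers $\ell_i(m)$ in the color of $m$. Note that $\ell_i(m)=0$ means $w_i(m)=m$.

If $\ell_i(m)=j>0$, then the second vertex $m'$ of a shortest witnessing path has $w_i(m')=w_i(m)$ and $\ell_i(m')=j-1$. Conversely, let $m'$ be any neighbor of $m$ with $\ell_i(m')=j-1$. The two witnessing paths and the edge $mm'$ form a walk of length $2j$ between $w_i(m)$ and $w_i(m')$, whose least vertex is one of its ends. So $w_i(m)=w_i(m')$ by~\eqref{eq:star}.

Therefore $w=w_i(m)$ if and only if there is a path $m=m_j,\dots,m_0=w$ with $j\le d$ and $\ell_i(m_e)=e$ for all $e$. This is a first-order condition.
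\end{subproof}

\emph{Overlaps in $Q$.} Let $\beta\colon V(Q)\to[b]$ be a proper coloring of $Q_{2r}$, where $b$ depends only on $\Delta$ and $r$. It is injective on every ball of radius $r$. Put
\[ J(q,q')=\beta\big(B_d(Q,q)\cap B_d(Q,q')\big),\qquad
\mu(q)=\big\{(\beta(q'),J(q,q')) : q'\in B_r(Q,q)\big\}. \]
If $\dist_Q(q,q')>r$, then $J(q,q')=\emptyset$. Otherwise $J(q,q')$ is determined by $\mu(q)$ and $\beta(q')$.

\emph{Labels.} For $v=[q,m]\in V(G)$ let
\[ Z(v)=\big(B_d(Q,q)\times W(m)\big)\cap V(G). \]
The map $\kappa([x,w])=(\beta(x),\gamma(w))$ is injective on $Z(v)$. For $J\subseteq[b]$ and $I\subseteq[s]$, let the tuple $\bar z(v,J,I)$ list the vertices of $Z(v)$ whose $\kappa$-value lies in $J\times I$, in the lexicographic order of these values. Take $g$ from Theorem~\ref{thm:FV} for $n=bs$, and define
\[ \lambda(v)=\Big(\beta(q),\ \mu(q),\ \big(\tp_g(G,\bar z(v,J,I)\,v)\big)_{J\subseteq[b],\,I\subseteq[s]}\Big). \]
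These labels belong to a finite set $\Lambda$ depending only on $\xi$, $\Delta$ and $s$.

\begin{claim}\label{clm:dep}
Let $u=[q,m]$ and $v=[q',m']$ be distinct vertices of $G$.
\begin{enumerate}[label=(\alph*),nosep]
\item Among the pairs with $\dist_Q(q,q')>r$, adjacency in $\xi(G)$ depends only on $(\lambda(u),\lambda(v))$.
\item Among the pairs with $\dist_Q(q,q')\le r$, it depends only on $(\lambda(u),\lambda(v),I(m,m'))$.
\end{enumerate}
\end{claim}
\begin{subproof}
Consider a $u$--$v$ path of length at most $d$ in $G$, and let $[x,w]$ be a vertex of it with the least second coordinate. Projecting the path to the two factors shows that $x\in B_d(Q,q)\cap B_d(Q,q')$ and $w\in W(m)\cap W(m')$. Hence $Z(u)\cap Z(v)$ meets all such paths.

Put $J=J(q,q')$ and $I=I(m,m')$. As $\beta$ is injective on $B_d(Q,q)$, a vertex of this ball has its color in $J$ exactly when it also lies in $B_d(Q,q')$. The same holds for $\gamma$, $I$ and the sets $W(m),W(m')$, and also with $u$ and $v$ exchanged. So $\bar z(u,J,I)$ and $\bar z(v,J,I)$ are the same tuple, and this tuple lists $Z(u)\cap Z(v)$.

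By Theorem~\ref{thm:FV}, the truth of $\xi(u,v)$ depends only on the $(J,I)$-entries of $\lambda(u)$ and $\lambda(v)$. In case (a) the tuple is empty, so these entries equal the $(\emptyset,\emptyset)$-entries. In case (b) the set $J$ is determined by the two labels.
\end{subproof}

\emph{The new factor.} Let $F$ be the set of pairs $(\lambda(u),\lambda(v))$ over all edges $uv$ of $\xi(G)$ whose rows are at distance more than $r$, taken in both orientations. Let $H$ be the perturbation of $\xi(G)$ along $\lambda$ given by $F$. By Claim~\ref{clm:dep}(a), $H$ has no edge between rows at distance more than $r$.

Let $R$ be the set of triples $(\lambda(u),\lambda(v),I(m,m'))$ over all edges $uv$ of $H$, where $u=[q,m]$ and $v=[q',m']$, again in both orientations. By Claim~\ref{clm:dep}(b), two distinct vertices in rows at distance at most $r$ are adjacent in $H$ if and only if their triple is in $R$. Define $N$ on $V(M)\times\Lambda$ by making distinct vertices $(m,a)$ and $(m',a')$ adjacent if and only if
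\[ (a,a',I(m,m'))\in R .\]

There are boundedly many possibilities for $R$. So a fixed transduction $\sigma$ produces $N$ from $M$: it makes $|\Lambda|$ copies, records $R$ in a color given to all vertices, and evaluates the formulas of Claim~\ref{clm:def} in the first copy.

The map in the statement is injective. It preserves non-adjacency between rows at distance more than $r$. Let $u=[q,m]$ and $v=[q',m']$ be distinct with $\dist_Q(q,q')\le r$. Then $m\ne m'$ or $\beta(q)\neq\beta(q')$, so their images have distinct second coordinates. The images are therefore adjacent in $Q_r\boxtimes N$ exactly when these coordinates are adjacent in $N$, that is, when $uv\in E(H)$.
\end{proof}

\begin{theorem}\label{thm:forward}
Let $\ca Q$ have bounded degree, let $\ca M$ have bounded expansion, and let $\ca C$ consist of subgraphs of products $Q\boxtimes M$ with $Q\in\ca Q$ and $M\in\ca M$. For every transduction $\tau$ there are an integer $r$, depending only on $\tau$, and a class $\ca N$ transducible from $\ca M$, such that $\tau(\ca C)$ is a perturbation of $\ca Q_r\boxtimes\ca N$. For $\ca Q=\ca P$ one can take $r=1$.
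\end{theorem}
\begin{proof}
Let $\tau$ make $c$ copies and use the formula $\xi$. If $G\subseteq Q\boxtimes M$, then $G\cart K_c\subseteq Q\boxtimes(M\cart K_c)$. The graphs $M\cart K_c$ form a class of bounded expansion which is transducible from $\ca M$. Apply Lemma~\ref{lem:main} to this class and pass to induced subgraphs.

For paths, let $C$ be the $r$-th power of the cycle on $\mathbb Z_{3r}$. The map $i\mapsto[\lfloor i/r\rfloor,\ i\bmod 3r]$ embeds the $r$-th power of a path as an induced subgraph of $P'\boxtimes C$ for a path $P'$. Indeed, $|i-j|\le r$ implies that the first coordinates differ by at most one. If they do, then $|i-j|<2r$, and so the cyclic distance of $i$ and $j$ is at most $r$ exactly when $|i-j|\le r$. Since $\boxtimes$ is associative, we can replace $r$ by $1$ and each $N\in\ca N$ by $C\boxtimes N$.
\end{proof}

Graphs on a fixed surface are subgraphs of products $P\boxtimes M\boxtimes K_c$, with $c$ bounded and $M$ planar of tree-width at most $3$~\cite{DJMMUW,DHHW}. This gives the following.

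\begin{corollary}
Every transduction of the graphs embeddable on a fixed surface is a perturbation of $\ca P\boxtimes\ca N$, where $\ca N$ is transducible from the planar graphs of tree-width at most~$3$.
\end{corollary}

The assumption on $\ca M$ in Lemma~\ref{lem:main} cannot be weakened.

\begin{proposition}\label{prop:BE}
If $\ca M$ does not have bounded expansion, then the conclusion of Lemma~\ref{lem:main} fails for some $\xi$ and paths $Q$, even if $N$ may be an arbitrary graph on $V(M)\times\Lambda$.
\end{proposition}
\begin{proof}
For some $d$, members $M$ of $\ca M$ contain as subgraphs subdivisions of graphs $K$ of arbitrarily large average degree, with each edge replaced by a path of length at most $d$~\cite{NO}. Let $Q$ be a path on $2^{|E(K)|}$ vertices. Let $G\subseteq Q\boxtimes M$ have no edges between rows, and let its rows be the corresponding subdivisions of all spanning subgraphs of $K$. Mark the vertices of $K$ in every row. Let $\xi(x,y)$ say that $x$ and $y$ are joined by a path of length at most $d$ with unmarked interior.

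Then $\xi(G)$ induces different graphs on the marked vertices of different rows. Given $N$ and the relation $F$ of the perturbation, each of these graphs is determined by the labels of its vertices. Hence $2^{|E(K)|}\le|\Lambda|^{|V(K)|}$, which is false for large average degree.
\end{proof}

\section{The converse direction}\label{sec:back}

The next lemma extends the backwards translation of~\cite{HJ25}. It allows each pair of rows its own coloring, which we need in Section~\ref{sec:dense}.

Let $\theta(x,y)$ be a formula and $r\ge1$. A graph $G$ with $V(G)\subseteq V(Q)\times V(M)$ is \emph{$(\theta,r)$-defined over $(Q,M)$} if it satisfies two conditions:
\begin{itemize}[nosep]
\item no edge joins rows at distance more than $r$ in $Q$;
\item for all $q,q'$ at distance at most $r$, there is a coloring $M_{q,q'}$ of $M$ such that distinct vertices $[q,m]$ and $[q',m']$ of $G$ are adjacent if and only if $M_{q,q'}\models\theta(m,m')$.
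\end{itemize}

\begin{lemma}\label{lem:back}
For all $\theta,r,c,\Delta$ there is a transduction $\tau$ such that, whenever $Q$ has maximum degree at most $\Delta$ and $G$ is $(\theta,r)$-defined over $(Q,M\cart K_c)$, we have $G\in\tau(Q\cart M^\bullet)$.
\end{lemma}
\begin{proof}
Making $c$ copies gives $Q\cart M_1$, where $M_1=M^\bullet\cart K_c$. The graph $M_1$ has diameter at most $3$ and contains $M_0=M\cart K_c$ as an induced subgraph. Fix a proper coloring $\beta$ of $Q_{2r}$ with boundedly many colors, and give $[q,m]$ the color $\beta(q)$. Mark $V(Q)\times V(M_0)$. For each $q'\in B_r(Q,q)$, record the coloring $(M_0)_{q,q'}$ on row $q$, using a set of colors reserved for the value $\beta(q')$. These values are distinct for distinct $q'$.

An edge lies in a row if its ends have the same $\beta$-color, and in a column otherwise. The row of a vertex is definable, since it is reached by at most three row edges.

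Given $x=[q,m]$ and $y=[q',m']$, ask for a vertex $z$ in the row of $x$ which is joined to $y$ by at most $r$ column edges. It exists if and only if $\dist_Q(q,q')\le r$, and then $z=[q,m']$. Now evaluate $\theta(x,z)$ in the marked part of this row, with the colors reserved for the $\beta$-color of $y$. This formula defines the edges of $G$ on $V(G)$, and so does its symmetrization.
\end{proof}

\begin{theorem}\label{thm:commute}
Let $\ca Q$ have bounded degree and let $\ca M$ have bounded expansion. The following are equivalent for a class $\ca D$.
\begin{enumerate}[label=(\roman*),nosep]
\item $\ca D$ is transducible from the class of all subgraphs of $Q\boxtimes M^\bullet$, for $Q\in\ca Q$ and $M\in\ca M$.
\item $\ca D$ is transducible from the class of all $Q\cart M^\bullet$, for $Q\in\ca Q$ and $M\in\ca M$.
\item $\ca D$ is a perturbation of $\ca Q_r\boxtimes\ca N$ for some $r$ and some $\ca N$ transducible from $\ca M$.
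\end{enumerate}
For $\ca Q=\ca P$ one can take $r=1$.
\end{theorem}
\begin{proof}
Clearly (ii) implies (i). Theorem~\ref{thm:forward} applied to $\ca M^\bullet$ shows that (i) implies (iii). Assume (iii), and let $\ca N$ be obtained from $\ca M$ with $c$ copies and a formula $\zeta$. Put $\theta(x,y)=(x=y)\vee\zeta(x,y)$. If $N$ is obtained from $M$, then $Q_r\boxtimes N$ is $(\theta,r)$-defined over $(Q,M\cart K_c)$, with the same coloring for all pairs of rows. Lemma~\ref{lem:back}, followed by taking an induced subgraph and a perturbation, gives (ii).
\end{proof}

\begin{theorem}\label{thm:char}
Let $\ca Q$ have bounded degree. A class $\ca D$ is transducible from a class admitting $\ca Q$-product structure if and only if, for some $r$, it is a perturbation of a class of bounded expression-stable $\ca Q_r^\circ$-clique-width. For $\ca Q=\ca P$ one can take $r=1$. In particular, the latter property is preserved by transductions.
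\end{theorem}
\begin{proof}
By Lemma~\ref{lem:rep} and Theorem~\ref{thm:known}(b), the second condition says that Theorem~\ref{thm:commute}(iii) holds for some class $\ca M$ of bounded tree-width. The first says that Theorem~\ref{thm:commute}(i) holds for some such class.
\end{proof}

\section{Excluding nested cliques}\label{sec:lower}

For $h,a\ge2$, we view the words of $[a]^h$ as the leaves of the complete $a$-ary tree of height $h$. The graph $L_{h,a}$ has vertices $(w,i)$, where $w\in[a]^h$ and $0\le i<h$. We call $i$ the \emph{row} and $w$ the \emph{column} of this vertex. There are two kinds of edges:
\begin{itemize}[nosep]
\item $(w,i)$ is adjacent to $(w,i+1)$;
\item $(w,i)$ is adjacent to $(w',i)$ if $w\neq w'$ agree in their first $i$ letters.
\end{itemize}
So each row is a disjoint union of cliques, and these get finer as $i$ grows. Row $0$ is a single clique, so the diameter is less than $2h$. Let $\ca L$ be the class of all these graphs.

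An \emph{$a'$-ary subtree} is a nonempty set $U\subseteq[a]^h$ in which every proper prefix of a word of $U$ has exactly $a'$ one-letter extensions that are prefixes of words of $U$. The columns of $U$ induce a copy of $L_{h,a'}$. We use two pigeonhole arguments.

\begin{lemma}\label{lem:pigeon}
If $a\ge ca'$, then every $c$-coloring of $[a]^h$ has a monochromatic $a'$-ary subtree.
\end{lemma}
\begin{proof}
By induction on $h$, there is such a subtree below each of the $a$ children of the root. Some $a'$ of these have the same color.
\end{proof}

\begin{lemma}\label{lem:copies}
Let $H$ be a $k$-perturbation of the disjoint union of more than $2k^{|V(G)|}$ copies of $G$. Then in some copy, the ends of every edge of $G$ are at distance at most $3$ in $H$.
\end{lemma}
\begin{proof}
Three copies have the same labeling. Write $u^1,u^2,u^3$ for their copies of a vertex $u$. If $uv\in E(G)$ and $u^1v^1\notin E(H)$, then this pair of labels is complemented, and $u^1v^2u^3v^1$ is a path in $H$.
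\end{proof}

Call a graph on the vertex set of $L_{h,a}$ \emph{faithful} if it agrees with $L_{h,a}$ on all pairs of vertices in equal or consecutive rows. The remaining pairs are arbitrary.

\begin{lemma}\label{lem:faithful}
For every $k\ge1$ there are $h$ and $a$ such that every faithful graph on the vertex set of $L_{h,a}$ has rank-width greater than $k$.
\end{lemma}
\begin{proof}
Put
\[ h=4^k+1,\qquad a_0=h^2,\qquad n=a_0^{\,h-1},\qquad s=8n^2+1,\qquad a=4ksh+1 .\]
Suppose that a faithful graph $N$ has a decomposition tree $T$ of width at most $k$. For each of the $n$ words $x\in[a_0]^{h-1}$, the \emph{block} of $x$ consists of the $a$ columns whose words begin with $x$. Give weight $1$ to the vertex $(w,0)$ of every column $w$ in a block, and weight $0$ to all other vertices. The total weight is $na$. Put $\omega=a/(2n)\ge1$.

\begin{claim}\label{clm:parts}
$V(N)$ has a partition into at most $s$ parts, each of weight at most $\omega$ and of cut-rank at most $2k$.
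\end{claim}
\begin{subproof}
Repeatedly choose a lowest node of $T$ whose remaining subtree has weight more than $\omega$, and remove that subtree. At most $2n^2$ nodes are chosen, and none is a leaf of $T$. Let $Z$ be their closure under least common ancestors, so $|Z|\le4n^2$.

Every component of $T-Z$ has weight at most $\omega$. Its top node is the root or a child of a node of $Z$, so there are at most $s$ components. At most one node of $Z$ has its parent in a given component, since the least common ancestor of two such nodes would lie in the component. So the leaves of $T$ in a component form a set $V_t$, or a set $V_t\setminus V_z$ with $z$ below $t$. Such a set has cut-rank at most $2k$.
\end{subproof}

Call a column \emph{split} if it meets more than one part. Fix a part $X$ and a row $i<h-1$, and consider the columns $w$ with $(w,i)\in X$ and $(w,i+1)\notin X$. By faithfulness they give an identity submatrix in the adjacency matrix between $X$ and its complement. So there are at most $2k$ of them. Altogether at most $2ksh<a/2$ columns are split.

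We now choose an unsplit column $w_x$ in the block of each $x$, so that the chosen columns lie in pairwise distinct parts. This can be done greedily. The parts used so far have total weight less than $n\omega=a/2$, so they contain fewer than $a/2$ columns of the current block.

The column $w_x$ has more than $2^{2k}$ vertices. Hence there are rows $i(x)<j(x)$ in which its vertices have the same neighbors outside its part. Color $x$ by the pair $(i(x),j(x))$. As $a_0\ge2\binom h2$, Lemma~\ref{lem:pigeon} gives a binary subtree of $[a_0]^{h-1}$ with a single color $(i,j)$. Since $i\le h-2$, this subtree contains words $x,x'$ which agree in the first $i$ letters and differ in the next one.

Put $w=w_x$ and $w'=w_{x'}$. By faithfulness, $(w,i)$ is adjacent to $(w',i)$ in $N$. The two columns lie in different parts. Therefore $(w,j)$ is adjacent to $(w',i)$, and then $(w,j)$ is adjacent to $(w',j)$. But $w$ and $w'$ differ in letter $i+1\le j$, which contradicts faithfulness.
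\end{proof}

\begin{theorem}\label{thm:lower}
For no class $\ca Q$ of bounded degree is $\ca L$ a perturbation of a class of bounded $\ca Q^\circ$-clique-width.
\end{theorem}
\begin{proof}
Suppose otherwise. Then, for some $k$, every induced subgraph of a member of $\ca L$ has a $k$-perturbation $H$ with a $Q$-representation $(p,N)$, where $Q\in\ca Q$ and $N$ has rank-width at most $k$. Take $h$ and $a$ from Lemma~\ref{lem:faithful} for $2k$. Let $c_0$ bound the size of the balls of radius $6h$ in graphs of $\ca Q$, and put $a'=(kc_0)^ha$.

Deleting row $0$ of $L_{h+1,a''}$ leaves $a''$ disjoint copies of $L_{h,a''}$. So our assumption applies to a disjoint union of arbitrarily many copies of $L_{h,a'}$. By Lemma~\ref{lem:copies}, the vertices of some copy are pairwise at distance at most $6h$ in $H$. Hence $p$ takes at most $c_0$ values on this copy.

Color each column of the copy by the sequence of the perturbation labels and $p$-values of its $h$ vertices. By Lemma~\ref{lem:pigeon} we can pass to a copy of $L_{h,a}$ in which both the label and $p$ are constant on every row.

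Between two consecutive rows, $H$ is now a perfect matching or its bipartite complement. In both cases it has an edge there, so the two values of $p$ are equal or adjacent. Consequently $N$ agrees with $H$ on all pairs in equal or consecutive rows. Applying the same perturbation to $N$ gives a faithful graph of rank-width at most $2k$, a contradiction.
\end{proof}

We next describe a sparse class which transduces $\ca L$. The graph $S_{h,a}$ has the same vertices $(w,i)$ and the same column edges as $L_{h,a}$. Instead of the cliques, it has a \emph{hub} $x$ for each word $x$ over $[a]$ of length $|x|<h$. The hub $x$ is adjacent to $(w,|x|)$ for all $w$ with prefix $x$. Let $\ca S$ be the class of these graphs. It resembles the graphs by which Bose et al.~\cite{BDJMW} separated layered tree-width from product structure.

\begin{corollary}\label{cor:example}
The class $\ca S$ has girth at least $6$, layered tree-width at most $2$, and $\ca P^\circ$-clique-width at most $5$. It transduces $\ca L$. Hence $\ca S$ is not transducible from any class admitting $\ca Q$-product structure, for any class $\ca Q$ of bounded degree.
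\end{corollary}
\begin{proof}
The graph $S_{h,a}$ is bipartite: use the parity of $i$ for $(w,i)$, and of $|x|+1$ for a hub $x$. Every cycle contains a hub. Two neighbors of a hub lie in different columns and have no other common neighbor, so there is no $4$-cycle.

Use the layering $p(w,i)=i$ and $p(x)=|x|$. Index a tree decomposition by the words of length at most $h$. The bag of a word contains all hubs that are its prefixes and, if the word has length $h$, also its column. Each bag has at most two vertices in each layer.

Let $N$ consist of the column edges and all edges from a hub $x$ to $(w,j)$, where $x$ is a prefix of $w$ and $j\equiv|x|\pmod 3$. Then $(p,N)$ is a representation of $S_{h,a}$ over a path. To build $N$ with five labels, first build each column using two auxiliary labels, leaving $(w,j)$ with the label $j\bmod3$. Then go up the tree of words. At $x$, take the union of the graphs of its children, add the hub with the first auxiliary label, join it to the label $|x|\bmod 3$, and give it the second auxiliary label.

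Joining the neighbors of every hub and deleting the hubs produces $L_{h,a}$. The last assertion follows from Theorems~\ref{thm:char} and~\ref{thm:lower}.
\end{proof}

In particular, $\ca S$ is a $K_{2,2}$-free class of bounded $\ca P^\circ$-clique-width with no product structure. This answers Question~6.3 of~\cite{HJ25}.

\begin{theorem}\label{thm:range}
Let $\ca Q$ be a class of bounded degree with arbitrarily large connected components, and let $\ca M$ be any class. The following are equivalent.
\begin{enumerate}[label=(\roman*),nosep]
\item Every transduction of $\ca Q\boxtimes\ca M^\bullet$ is, for some $r$, a perturbation of a class of bounded $\ca Q_r^\circ$-clique-width.
\item $\ca M$ is stable and of bounded clique-width.
\end{enumerate}
For $\ca Q=\ca P$ one can take $r=1$.
\end{theorem}
\begin{proof}
If (ii) holds, then it also holds for $\ca M^\bullet$, and (i) follows from Lemma~\ref{lem:rep} and Theorem~\ref{thm:char}.

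Assume (i). The graphs of $\ca Q$ contain arbitrarily long induced paths, so $\ca P\boxtimes\ca M^\bullet\subseteq\ca Q\boxtimes\ca M^\bullet$. Thus this class contains the disjoint union of any number of copies of $M^\bullet$, for $M\in\ca M$. By (i), the union has a $k$-perturbation $H$ with a $Q_r$-representation $(p,N)$, where $N$ has rank-width at most $k$, and $k,r$ are constants. By Lemma~\ref{lem:copies}, some copy lies in a ball of radius $3$ in $H$. So $p$ takes a bounded number $c$ of values on it. On this copy, each cut matrix of $H$ consists of at most $c^2$ blocks, each of which is zero or agrees with $N$. Hence $M$ has rank-width at most $c^2k+k$.

It remains to show that $\ca P\boxtimes\ca M$ transduces $\ca L$ if $\ca M$ is not stable, since this contradicts Theorem~\ref{thm:lower}. Take a half-graph $u_1,\dots,u_n,v_1,\dots,v_n$ of order $n=a^h$ in $M\in\ca M$, and the path $P$ on $0,\dots,h-1$. Color the vertices $[q,u_i]$ and $[q,v_j]$ of $P\boxtimes M$ by their side and by $q\bmod 3$.

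For a vertex $y$, let $A_e(y)$ be the set of its neighbors of the form $[q,v_j]$ with $q\equiv e\pmod 3$. For $x=[q,u_i]$ and $y=[q',u_{i'}]$, with $e=q\bmod3$, we have
\[ \emptyset\neq A_e(y)\subseteq A_e(x)\iff |q-q'|\le1\ \text{ and }\ i\le i' .\]
So, on the vertices $[q,u_i]$, we can define the column paths and the linear order of every row. Identify $[q,u_i]$ with $(w,q)$, where $w$ is the $i$-th word in lexicographic order. The cliques in each row of $L_{h,a}$ are intervals. They become definable once we mark their first vertices.
\end{proof}

\section{Transductions of dense products}\label{sec:dense}

We now find what replaces Theorem~\ref{thm:HJ} when the second factor is not stable. We keep one decomposition tree for all layers, but bound the ranks separately for each pair of layers.

\begin{definition}\label{def:lrw}
A \emph{$Q$-layered decomposition} of $G$ is a pair $(p,T)$, where $T$ is a decomposition tree of $G$ and $p\colon V(G)\to V(Q)$ maps adjacent vertices to equal or adjacent vertices. Its \emph{width} is the maximum of
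\[ \rho_G\big(p^{-1}(q)\cap V_t,\ \ p^{-1}(q')\setminus V_t\big) \]
over all nodes $t$ of $T$ and all $q,q'\in V(Q)$. The \emph{$\ca Q$-layered rank-width} of $G$ is the least such width over $Q\in\ca Q$. For $\ca Q=\ca P$ we call it \emph{layered rank-width}.
\end{definition}

We use two known results. A formula $\xi(x,y)$ is \emph{strongly $r$-local} if it holds only for pairs at distance at most $r$, and its truth is unchanged when the graph is restricted to the union of the $r$-balls around $x$ and $y$.

\begin{theorem}[Ne\v{s}et\v{r}il, Ossona de Mendez and Siebertz~\cite{NOS}]\label{thm:NOS}
For every non-copying transduction $\tau$ there are $k,r$ and a non-copying transduction $\tau'$ with a strongly $r$-local formula, such that every graph of $\tau(G)$ is a $k$-perturbation of a graph of $\tau'(G)$.
\end{theorem}

\begin{theorem}[Colcombet~\cite{Col}]\label{thm:Col}
For every monadic second-order formula $\varphi(x,y)$ on colored rooted trees there is a first-order formula $\theta(x,y)$, using the ancestor order and finitely many extra colors, such that on every tree some choice of the extra colors makes $\theta$ equivalent to $\varphi$.
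\end{theorem}

\begin{theorem}\label{thm:dense}
Let $\ca Q$ have bounded degree. A class $\ca D$ is transducible from a class of bounded $\ca Q^\circ$-clique-width if and only if, for some $r$, it is a perturbation of a class of bounded $\ca Q_r$-layered rank-width. For $\ca Q=\ca P$ one can take $r=1$.
\end{theorem}
\begin{proof}
\emph{Forward direction.} Let $(p,N)$ be a $Q$-representation of $G$ and let $T$ be a decomposition tree of $N$ of width at most $k$, where $k\geq1$. Then $(p,T)$ is a $Q$-layered decomposition of $G$ of width at most $k$. Replacing each leaf by a tree on its $c$ copies gives one of $G\cart K_c$ of width at most $ck$. Passing to an induced subgraph does not increase the width. By Theorem~\ref{thm:NOS}, it therefore suffices to bound the width of $(p,T)$ as a $Q_r$-layered decomposition of $\xi(G)$, where $\xi$ is strongly $r$-local and $(p,T)$ has bounded width in $G$.

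Edges of $\xi(G)$ only join layers at distance at most $r$. Fix such layers $q,q'$ and a node $t$, and put $X=p^{-1}(B_{2r}(Q,q))$. For pairs from these two layers, $\xi$ can be evaluated in $G[X]$. Since $X$ consists of boundedly many layers, the sets $A=X\cap V_t$ and $B=X\setminus V_t$ have bounded rank $\rho_G(A,B)$.

Color each vertex of $X$ by its side and by its class of equal neighborhoods on the other side. This takes boundedly many colors. The graph $G[X]$ is then definable without quantifiers in the disjoint union of the colored graphs $G[A]$ and $G[B]$. By the Feferman--Vaught theorem for disjoint unions, the truth of $\xi(u,v)$ for $u\in A$ and $v\in B$ depends only on the types, of bounded quantifier rank, of $u$ in $G[A]$ and $v$ in $G[B]$. So the matrix in question has boundedly many distinct rows, and hence bounded rank.

For paths, merge groups of $r$ consecutive layers. This multiplies the width by at most $r^2$.

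\emph{Backward direction.} Let $(p,T)$ be a $Q_r$-layered decomposition of $G$ of width at most $k$. For $q,q'$ at distance at most $r$, let $G_{q,q'}$ be the graph on $V(G)$ formed by the edges of $G$ between $p^{-1}(q)$ and $p^{-1}(q')$. The tree $T$ has width at most $2k$ for this graph.

At each node $t$, number the at most $4^k$ classes of vertices of $V_t$ with equal $G_{q,q'}$-neighborhoods outside $V_t$. Record in the color of $t$ whether it is the first or the second child, how its classes map to those of its parent, and which classes of its two children are adjacent. A fixed monadic second-order formula defines $G_{q,q'}$ from these colors. By Theorem~\ref{thm:Col}, so does a fixed first-order formula using the ancestor order and further colors.

Let $M_T$ be the bipartite graph with vertices $t$ and $t^*$ for each node $t$, in which $t$ is adjacent to $z^*$ if $t$ is an ancestor of $z$ or $t=z$. It has clique-width at most $3$. Indeed, build it bottom-up, keeping one label on all starred vertices, and join each new vertex $t$ to this label. The ancestor order is definable in $M_T$ by inclusion of neighborhoods.

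Identifying $v\in V(G)$ with $[p(v),v]$, we see that $G$ is $(\theta,r)$-defined over $(Q,M_T)$ for a fixed $\theta$. By Lemma~\ref{lem:back}, the graphs $G$ are transducible from the graphs $Q\cart M_T^\bullet$. Finally, let $\beta\colon V(Q)\to[b]$ be a proper coloring with $b$ bounded. The map $[q,m]\mapsto[q,[\beta(q),m]]$ embeds $Q\cart M_T^\bullet$ as an induced subgraph of $Q\boxtimes(K_b\cart M_T^\bullet)$. The second factor has bounded clique-width by Theorem~\ref{thm:known}(a), so Lemma~\ref{lem:rep} applies.
\end{proof}

To identify the stable classes in Theorem~\ref{thm:dense}, we first treat the sparse ones. The second half of the next proof adapts an argument of Gurski and Wanke~\cite{GW}.

\begin{lemma}\label{lem:sparse}
Let $n\ge2$, and let $H$ be a graph with no $K_{n,n}$ subgraph which is a $k$-perturbation of a graph $H'$ of layered rank-width at most $k$. Then deleting at most $2nk$ vertices from $H$ leaves layered tree-width at most $12n\cdot2^{6k}$.
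\end{lemma}
\begin{proof}
Let $(p,T)$ be the decomposition of $H'$, with $p$ integer-valued. Sort each label class of the perturbation by $p$, and delete its first $n-1$ and last $n-1$ vertices. Suppose that a remaining edge $uv$ of $H$ has $p(v)\ge p(u)+2$. It is not an edge of $H'$, so the pair of labels of $u$ and $v$ is complemented. There are $n$ vertices with the label of $u$ in layers at most $p(u)$, and $n$ vertices with the label of $v$ in layers at least $p(v)$. They form a $K_{n,n}$ in $H$, which is impossible. So the remaining graph, which we again call $H$, has a layered decomposition $(p,T)$ of width at most $2k$.

For a node $t$, partition $V_t$ into \emph{$t$-classes} of vertices with the same layer and the same neighbors outside $V_t$. Each layer has at most $2^{6k}$ classes, and classes only merge as $t$ moves up. Call a class \emph{large} if it has at least $n$ vertices. Let $A_t$ be the union of the other $t$-classes. Let $B_t$ be the set of vertices outside $V_t$ adjacent to a large $t$-class. A large class has fewer than $n$ outside neighbors, so $A_t\cup B_t$ has at most $4n\cdot2^{6k}$ vertices in each layer. Let the bag $X_t$ be the union of the sets $A_y\cup B_y$, for $y=t$ and the children $y$ of $t$.

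We check that the bags containing a vertex $v$ form a subtree. The nodes $t$ with $v\in A_t$ form a path going up from the leaf $v$. Suppose that $v\in B_t$. Let $z$ be the least common ancestor of $t$ and $v$, with children $y$ towards $t$ and $y'$ towards $v$. Then $v\in B_{t'}$ for all $t'$ on the path from $t$ to $y$. Also $v\in A_{y'}$, since otherwise a large $y'$-class and a large $y$-class would form a $K_{n,n}$. So $v$ lies in all bags on the path from $t$ through $z$ to the leaf $v$. This proves connectivity.

Finally, let $uv$ be an edge, and let $z$ be the least common ancestor of $u$ and $v$, with children $y$ towards $u$ and $y'$ towards $v$. If $u\in A_y$ and $v\in A_{y'}$, then $u,v\in X_z$. Otherwise, say that the $y$-class of $u$ is large. Let $t$ be the lowest ancestor of $u$ at which its class is large. Then $v\in B_t$, and $u\in A_{t'}$ for a child $t'$ of $t$. So $u,v\in X_t$.
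\end{proof}

We also need the following consequence of a recent theorem.

\begin{theorem}[Dreier, Gajarsk\'y and Pilipczuk~\cite{DGP}]\label{thm:DGP}
If $\ca D$ is stable and of bounded twin-width, then there is a class $\ca H$ of bounded expansion such that $\ca D$ and $\ca H$ are transducible from each other.
\end{theorem}
Theorem~1 of~\cite{DGP} gives this conclusion for monadically stable classes all of whose transductions have linear neighborhood complexity. As noted there, bounded twin-width implies the second condition. Classes of bounded twin-width are monadically dependent~\cite{BKTW}, so for them stability implies monadic stability~\cite{NOPRS}.

\begin{theorem}\label{thm:ltw}
A class $\ca D$ is transducible from a class of bounded layered tree-width if and only if it is stable and is a perturbation of a class of bounded layered rank-width.
\end{theorem}
\begin{proof}
Let $G$ have layered tree-width at most $k$. Root its tree decomposition and attach each vertex of $G$ as a new leaf to a node whose bag contains it. Duplicate, prune and suppress nodes to obtain a decomposition tree of $G$. For every set $V_t$, some bag contains an end of each edge leaving $V_t$. So between two layers these edges are covered by $2k$ vertices, and $G$ has layered rank-width at most $2k$. The forward implication now follows from the two directions of Theorem~\ref{thm:dense} and from Theorem~\ref{thm:known}(c).

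Conversely, by Theorem~\ref{thm:dense}, $\ca D$ is transducible from $\ca P\boxtimes\ca N$ for a class $\ca N$ of bounded clique-width. Such a class $\ca N$ has bounded twin-width~\cite{BKTW}, and strong products with paths keep twin-width bounded~\cite{BGKTW}. Hence $\ca D$ has bounded twin-width. Take $\ca H$ from Theorem~\ref{thm:DGP}. Having bounded expansion, it excludes some $K_{n,n}$. Being transducible from $\ca P\boxtimes\ca N$, it is a perturbation of a class of bounded layered rank-width.

By Lemma~\ref{lem:sparse}, the graphs of $\ca H$ have bounded layered tree-width after isolating boundedly many vertices. A transduction restores the removed edges from colors marking these vertices and their neighborhoods. So $\ca H$, and with it $\ca D$, is transducible from a class of bounded layered tree-width.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

Consider the following properties of a class.
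\begin{enumerate}[label=(\arabic*),nosep]
\item It is transducible from a class admitting product structure.
\item It is stable and is a perturbation of a class of bounded $\ca P^\circ$-clique-width.
\item It is transducible from a class of bounded layered tree-width.
\end{enumerate}
Our results give $(1)\Rightarrow(2)\Rightarrow(3)$. The class $\ca S$ satisfies (2) but not (1), and $\ca L$ satisfies (3) but not (2). Properties (1) and (3) are preserved by transductions and are characterized by Theorems~\ref{thm:char} and~\ref{thm:ltw}. Property (2) is not preserved. In particular, Theorem~\ref{thm:HJ} does not extend to classes of bounded layered tree-width.

The class $\ca L$ is an obstruction to property (1) among the classes with property (3). It would be interesting to know a complete list.

\begin{question}
Which classes must be transducible from a class of bounded layered tree-width that is not itself transducible from a class admitting product structure?
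\end{question}

Our characterization concerns classes admitting product structure as a whole. For the transductions of planar graphs, which motivated~\cite{HJ25}, it gives a stronger necessary condition, but we do not obtain a characterization.

\end{document}
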